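\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,hmargin=1.3in,vmargin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Counting strings of resonances]{Counting strings of resonances for delta-potentials on graphs and in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the largest number of logarithmic strings of resonances that $N$ semiclassical delta barriers on a metric graph can produce. It is $N(N+1)/2$, and we find the exact maximum for every prescribed list of barrier strengths. The edge lengths are arbitrary. This answers a question of Brady: the linear bound known on the line does not extend to graphs. For $N$ point interactions in $\RR^3$ we show that the maximum also has order $N^2$. If barriers and wells of the same order are mixed, the number of strings on a graph can grow faster than any power of $N$.
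\end{abstract}

\maketitle

\section{Introduction}

A wave that is reflected with an amplitude of size $h^\beta$ at each of several points gives rise to resonances with
\begin{equation}\label{e:string}
\Im z\sim-\gamma h\log(1/h).
\end{equation}
Each admissible value of $\gamma$ corresponds to a \emph{string} of resonances. Different families of closed paths compete to determine these values, and one would like to know how many strings $N$ scatterers can create.

For $N$ potentials $C_jh^{1+\beta_j}\delta(x-x_j)$ on the line, Datchev, Marzuola and Wunsch \cite{DMW} related the values of $\gamma$ to the slopes of a Newton polygon and bounded their number by $2^{N-1}-1$. Brady \cite{Brady} lowered the bound to $N-1$ under an assumption on the parameters, and asked whether these results extend to delta functions on graphs \cite[Question 2]{Brady}. Cunningham \cite{Cu} has obtained related bounds for potentials with jumps on the line. On graphs with couplings independent of $h$, resonances lie in finitely many horizontal or logarithmic strips \cite{DP,DEL}. For $N$ point interactions of fixed strength in $\RR^3$, Albeverio and Karabash \cite{AK} showed that at most $N-1$ logarithmic rates occur. When the strengths are different powers of $h$, however, the secular determinant on a graph or in $\RR^3$ can contain $2^N$ different powers of $h$, so counting its terms gives only an exponential bound.

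In this paper we solve the counting problem on graphs. Four deltas on a cross already produce five strings (Section~\ref{s:star}). In general, let $r_j$ be the rank of $\beta_j$ among the distinct values of $\beta_1,\dots,\beta_N$. Assume that deltas with equal exponents have the same sign; this holds if all of them are barriers, or if the exponents are distinct. We prove that the number of strings is at most
\[
r_1+\dots+r_N\le \tfrac12N(N+1),
\]
and we count the resonances on each string with bounded error (Theorem~\ref{t:main}). For every list of exponents, some graph has exactly $r_1+\dots+r_N$ strings (Theorem~\ref{t:sharp}). The upper bound holds in $\RR^3$ as well, where more than $N^2/8$ strings can occur (Theorem~\ref{t:space}). Without the sign condition there is no polynomial bound (Theorem~\ref{t:mixed}).

The upper bound is obtained without computing the secular determinant. On the imaginary axis it is the determinant of a real symmetric matrix, so it cannot vanish when all couplings are moved into the upper half-plane. This forces neighboring dominant terms to differ in at most two scatterers. That implication comes from the theory of polynomials with the half-plane property, developed by Choe, Oxley, Sokal and Wagner \cite{COSW} and Br\"and\'en \cite{Br1,Br2}; we prove the case we use. The last theorem relies on a result of Carstensen \cite{Ca} on parametric shortest paths.

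\section{General setup}

Fix $C_1,\dots,C_N\in\RR\setminus\{0\}$ and $\beta_1,\dots,\beta_N>0$. We consider $z$ with $\Re z>0>\Im z$, and write
\[
w^\lambda=e^{-i\lambda z/h},\qquad \lambda\in\RR .
\]
Thus $|w|=h^\gamma$ when $\Im z=-\gamma h\log(1/h)$. For $S\subset\{1,\dots,N\}$ and a vector $b$, put $b(S)=\sum_{j\in S}b_j$ and $b^S=\prod_{j\in S}b_j$.

\subsection{Graphs}
Take a connected metric graph with finitely many edges $e$ of finite lengths $\ell_e$ and finitely many infinite leads. Let $x_1,\dots,x_N$ be distinct points on it, and let
\[
P=-h^2\partial_x^2+\sum_{j=1}^NC_jh^{1+\beta_j}\delta(x-x_j).
\]
After inserting vertices of degree two, we may assume that each $x_j$ is a vertex and that there are no loops. Functions in the domain of $P$ are continuous. The sum of their outward derivatives is $C_jh^{\beta_j-1}u(x_j)$ at $x_j$, and zero at every other vertex. We call $z$ a resonance if $(P-z^2)u=0$ has a nonzero solution that is a multiple of $e^{izx/h}$ on each lead.

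Since $z$ is not real, such a solution is determined by its values at the vertices. Dividing the vertex conditions by $-iz/h$, we find that these values lie in the kernel of $M(w)+T$. Here
\begin{equation}\label{e:M}
M_{vv}=\sum_{e\ni v}\frac{1+w^{2\ell_e}}{1-w^{2\ell_e}}-n_v,\qquad
M_{vv'}=-\sum_{e\text{ joins }v,v'}\frac{2w^{\ell_e}}{1-w^{2\ell_e}},
\end{equation}
$n_v$ is the number of leads at $v$, and $T$ is the diagonal matrix with entry
\begin{equation}\label{e:tgraph}
t_j=\frac{C_jh^{\beta_j}}{iz}
\end{equation}
at $x_j$ and zero elsewhere. The resonances, with multiplicity, are therefore the zeros of
\begin{equation}\label{e:D}
D=\det(M+T)\prod_e(1-w^{2\ell_e})^2=\sum_Sp_S(w)\,t^S .
\end{equation}
Up to the product over the edges, $p_S$ is the minor of $M$ obtained by deleting the rows and columns of the $x_j$ with $j\in S$. Each edge occurs in two rows, so $p_S$ is a finite real linear combination of real powers of $w$. Also $p_\varnothing\not\equiv0$, because $M$ tends to an invertible diagonal matrix as $w\to+\infty$.

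\subsection{Three dimensions}
Now let $x_1,\dots,x_N\in\RR^3$ be distinct, and suppose that $\beta_j>1$. Place at $x_j$ a point interaction with scattering length $C_jh^{\beta_j}$. The resonances at wave number $z/h$ are the zeros of $\det(T^{-1}+G)$; see \cite[Section II.1]{AGHH} or \cite[Section 2]{AK}, with $\alpha_j=-(4\pi C_jh^{\beta_j})^{-1}$ as strength parameters. Here $T=\operatorname{diag}(t_j)$ and
\begin{equation}\label{e:tspace}
t_j=\frac{C_jh^{\beta_j}}{1+iC_jzh^{\beta_j-1}},\qquad
G_{jj}=0,\qquad G_{ij}=\frac{w^{-|x_i-x_j|}}{|x_i-x_j|}\quad(i\ne j).
\end{equation}
We put $D=\det(I+TG)$. Again $D=\sum_Sp_S(w)t^S$, where now $p_S$ is the principal minor of $G$ indexed by $S$, and $p_\varnothing=1$.

\subsection{Strings}
In both settings we ignore those $S$ for which $p_S\equiv0$. For the others, define $\lambda_S\in\RR$ and $a_S\in\RR\setminus\{0\}$ by
\[
p_S(w)\sim a_Sw^{\lambda_S},\qquad w\downarrow0 .
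\]
Set
\begin{equation}\label{e:F}
F(\gamma)=\min_S\big(\beta(S)+\gamma\lambda_S\big),\qquad\gamma>0 .
\end{equation}
This function is concave and piecewise affine. A point $\gamma$ fails to be a corner of $F$ exactly when all minimizers in \eqref{e:F} have the same value of $\beta(S)$. That value is then the intercept of the affine piece containing $\gamma$, and different pieces have different intercepts.

\begin{definition}
There is a \emph{string} at $\gamma>0$ if, along some sequence $h\downarrow0$, there are resonances $z(h)$ that converge to a positive real number and satisfy \eqref{e:string}.
\end{definition}

Except in Theorem~\ref{t:mixed}, we assume that
\begin{equation}\label{e:sign}
C_iC_j>0\quad\text{whenever}\quad\beta_i=\beta_j .
\end{equation}
We will see in Theorem~\ref{t:main} that the strings are then exactly the corners of $F$.

\section{Logarithmic strings for star graphs}\label{s:star}

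We begin with a case in which $F$ can be written down. Join $N\ge2$ half-lines at a common vertex, and put $x_j$ on the $j$th half-line at distance $\ell_j>0$ from that vertex.

\begin{proposition}
For the star graph,
\[
F(\gamma)=\min_{|S|\ne N/2}\Big(\sum_{j\in S}\beta_j+2\gamma\sum_{j\notin S}\ell_j\Big).
\]
\end{proposition}

\begin{proof}
The diagonal entry of $M$ at $x_j$ is $m_j=2w^{2\ell_j}/(1-w^{2\ell_j})$. The entry joining $x_j$ to the center has square $m_j(m_j+2)$, and the diagonal entry at the center is $\sum_j(1+m_j)$. Eliminating the $x_j$ with $j\notin S$ shows that the minor defining $p_S$ equals
\[
\Big(2|S|-N+\sum_{j\in S}m_j\Big)\prod_{j\notin S}m_j .
\]
Hence $\lambda_S=2\sum_{j\notin S}\ell_j$ if $|S|\ne N/2$. If $|S|=N/2$, then $\lambda_S=\lambda_{S\setminus\{j\}}$, where $j\in S$ has the smallest $\ell_j$. Such an $S$ is never a minimizer.
\end{proof}

For $N=2$ the star is a line, and the only corner is $(\beta_1+\beta_2)/(2\ell_1+2\ell_2)$, in agreement with \cite{DMW}. For $N=4$, take
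\[
(\beta_1,\dots,\beta_4)=(1,4,9,16),\qquad(2\ell_1,\dots,2\ell_4)=(1,2,1,2).
\]
As $\gamma$ increases, the successive minimizers are the following.
\[
\begin{array}{c|cccccc}
S&\varnothing&\{1\}&\{2\}&\{1,2,3\}&\{1,2,4\}&\{1,2,3,4\}\\ \hline
\beta(S)&0&1&4&14&21&30\\
\lambda_S&6&5&4&2&1&0
\end{array}
\]
The corners are $\gamma=1,3,5,7,9$, so these four deltas have five strings. At each corner, either one or two elements are added to $S$, or one element is replaced by another with a larger exponent. We next show that this pattern governs every geometry.

\section{$N$ deltas in an arbitrary geometry}

\subsection{Newton polygons}
The following lemma is a quantitative form of the Newton polygon argument of \cite{DMW}, in the spirit of the classical theory of exponential sums \cite[Chapter 12]{BC}.

Let $I\subset(0,\infty)$ be a compact interval, and let $\Omega=I+i[-1,0]$. Consider a sum
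\begin{equation}\label{e:sum}
D(z,h)=\sum_{(\nu,\lambda)\in E}c_{\nu,\lambda}(z,h)\,h^\nu w^\lambda ,
\end{equation}
where $E\subset\RR^2$ is finite and nonempty. Assume that the coefficients are holomorphic in a neighborhood of $\Omega$ and converge uniformly there, as $h\downarrow0$, to functions $c_{\nu,\lambda}(z,0)$.

Let $\gamma_1<\dots<\gamma_m$ be the positive corners of $\min_E(\nu+\gamma\lambda)$, and put $\gamma_0=0$ and $\gamma_{m+1}=\infty$. On $(\gamma_i,\gamma_{i+1})$ the minimum is attained at a single point $(\nu_i,\lambda_i)\in E$. These points are the \emph{vertices} of the Newton polygon, and $\lambda_0>\dots>\lambda_m$.

\begin{lemma}\label{l:zeros}
Suppose that $c_{\nu_i,\lambda_i}(z,0)$ has no zeros in $\Omega$ for $0\le i\le m$. Then there is $K$ such that, for small $h$, every zero of $D$ in $\Omega$ satisfies
\begin{equation}\label{e:band}
|\Im z+\gamma_ih\log(1/h)|\le Kh
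\end{equation}
for some $i\in\{0,\dots,m\}$. For $i\ge1$, the number of such zeros is
\[
\frac{(\lambda_{i-1}-\lambda_i)|I|}{2\pi h}+O(1).
\]
\end{lemma}

\begin{proof}
Write $\Im z=-\gamma h\log(1/h)$. Suppose that $\gamma\in(\gamma_i,\gamma_{i+1})$ is at distance $d$ from the endpoints. For each $(\nu,\lambda)\in E$ other than $(\nu_i,\lambda_i)$, the affine function $\nu-\nu_i+\gamma(\lambda-\lambda_i)$ is positive on this interval. It is therefore at least $c\min(d,1)$ for some $c>0$. If $d\ge K/\log(1/h)$ and $h$ is small, we get $|h^\nu w^\lambda|\le e^{-cK}|h^{\nu_i}w^{\lambda_i}|$. For $K$ large this gives
\begin{equation}\label{e:dom}
D=c_{\nu_i,\lambda_i}(z,h)\,h^{\nu_i}w^{\lambda_i}(1+\rho),\qquad|\rho|\le\tfrac12 ,
\end{equation}
which proves the first claim.

For the second claim, apply the argument principle to the rectangle given by $\Re z\in I$ and \eqref{e:band}. If there are zeros on its vertical sides, move these sides slightly outward. By \eqref{e:dom}, the two horizontal sides together contribute $(\lambda_{i-1}-\lambda_i)|I|/h+O(1)$ to the change of argument.

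Let $z_0$ be the top of a vertical side, and put $f(\zeta)=D(z_0-ih\zeta,h)/D(z_0,h)$. Then $f(0)=1$, and \eqref{e:dom} shows that $f$ is bounded on $|\zeta|\le4K$ uniformly in $h$. By Jensen's formula, $f(\zeta)+\overline{f(\bar\zeta)}$ has $O(1)$ zeros in $|\zeta|\le2K$. So $\Re f$ vanishes $O(1)$ times on $[0,2K]$, and the vertical side contributes $O(1)$.
\end{proof}

\subsection{Neighboring terms of the secular determinant}
For $b\in\RR^N$, let $\cF(b)$ be the collection of sets $S$ that minimize $\lambda_S+b(S)$. The minimizers in \eqref{e:F} are the members of $\cF(\beta/\gamma)$.

\begin{lemma}\label{l:edge}
Suppose that $\cF(b)$ consists of exactly two sets $S$ and $S'$. Then their symmetric difference has at most two elements. If moreover $|S|=|S'|$, then $a_Sa_{S'}>0$.
\end{lemma}

\begin{proof}
We regard $t_1,\dots,t_N$ as independent variables. We first check that, for all small real $w>0$,
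\begin{equation}\label{e:stable}
\sum_Rp_R(w)t^R\ne0\qquad\text{if }\Im t_j>0\text{ for all }j.
\end{equation}
On a graph, $M(w)$ is real and symmetric, and it is invertible for small $w$ because $p_\varnothing\not\equiv0$. If $(M+T)u=0$, the imaginary part of $\langle(M+T)u,u\rangle$ shows that $u(x_j)=0$ for every $j$. Then $Mu=0$, so $u=0$. In $\RR^3$, the matrix $T^{-1}+G(w)$ has negative definite imaginary part. This proves \eqref{e:stable}.

Let $\mu=\lambda_S+b(S)$. As $w\downarrow0$,
\[
w^{-\mu}\sum_Rp_R(w)\,w^{b(R)}t^R\longrightarrow a_St^S+a_{S'}t^{S'}
\]
locally uniformly in $t$. By \eqref{e:stable} and Hurwitz's theorem, the limit has no zeros with all $\Im t_j>0$. In other words, $t^{S\setminus S'}/t^{S'\setminus S}$ omits the value $-a_{S'}/a_S$ there.

This quotient takes every value $re^{i\theta}$ with $r>0$ and
\[
-\pi|S'\setminus S|<\theta<\pi|S\setminus S'| .
\]
If the symmetric difference had three or more elements, these values would fill $\CC\setminus\{0\}$, which is impossible. If $|S|=|S'|$, then $|S\setminus S'|=|S'\setminus S|=1$, and the values fill $\CC\setminus(-\infty,0]$. Hence $-a_{S'}/a_S<0$.
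\end{proof}

\subsection{The number of strings}
Let $r_j$ denote the number of distinct values among $\beta_1,\dots,\beta_N$ that do not exceed $\beta_j$.

\begin{theorem}\label{t:main}
Consider $N$ deltas on a graph, or $N$ point interactions in $\RR^3$, satisfying \eqref{e:sign}. Let $\gamma_1<\dots<\gamma_m$ be the corners of $F$, put $\gamma_0=0$, and let $L_i=F'(\gamma_i-)-F'(\gamma_i+)>0$ for $i\ge1$.
\begin{enumerate}
\item For every compact interval $I\subset(0,\infty)$ there is $K$ such that, for small $h$, each resonance with $\Re z\in I$ and $-1\le\Im z<0$ satisfies \eqref{e:band} for some $i\in\{0,\dots,m\}$. For $i\ge1$, the number of such resonances is $L_i|I|/(2\pi h)+O(1)$. In particular, the strings are exactly $\gamma_1,\dots,\gamma_m$.
\item The number of strings satisfies
\[
m\le r_1+\dots+r_N\le\tfrac12N(N+1).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{e:tgraph} and \eqref{e:tspace}, $D$ has the form \eqref{e:sum}. The set $E$ consists of the pairs $(\beta(S),\lambda)$ such that $w^\lambda$ occurs in $p_S$, and $\min_E(\nu+\gamma\lambda)=F(\gamma)$. To deduce (1) from Lemma~\ref{l:zeros}, we must rule out cancellation among the sets $S$ that contribute to one vertex.

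Let $\gamma>0$ not be a corner, and put $\cF=\cF(\beta/\gamma)$. All members of $\cF$ have the same value of $\beta(S)$. The coefficient of the corresponding vertex, at $h=0$, is
\begin{equation}\label{e:coef}
\sum_{S\in\cF}a_SC^S(iz)^{-|S|}\quad\text{on a graph},\qquad
\sum_{S\in\cF}a_SC^S\quad\text{in }\RR^3 .
\end{equation}
The indicator vectors of the members of $\cF$ are the vertices of a convex polytope in $\RR^N$. Suppose that $S$ and $S'$ are joined by an edge of this polytope, and choose $b\in\RR^N$ whose minimum over the polytope is attained exactly on that edge. Then $\cF(\beta/\gamma+\delta b)=\{S,S'\}$ for small $\delta>0$, so Lemma~\ref{l:edge} applies.

Since $\beta(S)=\beta(S')$ and all $\beta_j$ are positive, neither set contains the other. Thus $S'$ is obtained from $S$ by replacing an element $i$ with an element $j$ such that $\beta_i=\beta_j$. Lemma~\ref{l:edge} and \eqref{e:sign} now show that $a_SC^S$ and $a_{S'}C^{S'}$ have the same sign. The edge graph of a polytope is connected, so both $|S|$ and the sign of $a_SC^S$ are constant on $\cF$. Hence \eqref{e:coef} does not vanish, and (1) follows.

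For (2), choose a point inside each of the $m+1$ affine pieces of $F$, and let $s_0>\dots>s_m$ be the reciprocals of these points. We follow the minimizers along the line
\[
b(s)=b^0+s\beta ,
\]
where $b^0\in\RR^N$ is small and generic.

Three distinct indicator vectors are never collinear. So the vectors $b$ at which three given sets have equal values of $\lambda_S+b(S)$ form an affine subspace of codimension two, and for generic $b^0$ the line avoids all these subspaces. Also, for generic $b^0$, two different sets with equal values of $\beta(S)$ are never tied on the line. Consequently $\cF(b(s))$ has one member, except at finitely many $s$ where it has two. As $s$ decreases through such a value, the minimizer changes from a set $S$ to a set $S'$ with $\beta(S')>\beta(S)$.

By Lemma~\ref{l:edge}, $S'$ is obtained from $S$ either by adding one or two elements, or by replacing some $i$ with some $j$ such that $\beta_j>\beta_i$. In each case $r(S')\ge r(S)+1$. Since $0\le r(S)\le\sum_jr_j$, the minimizer changes at most $\sum_jr_j$ times.

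On the other hand, $\cF(b(s_i))\subset\cF(s_i\beta)$ for all $i$ when $b^0$ is small. The minimizers at $s_0,\dots,s_m$ therefore have $m+1$ different values of $\beta(S)$, so there are at least $m$ changes. This gives $m\le\sum_jr_j$. Finally, $r_j\le j$ if the exponents are listed in nondecreasing order.
\end{proof}

\section{Configurations with many strings}

\subsection{Sharpness on graphs}
\begin{theorem}\label{t:sharp}
For every $\beta\in(0,\infty)^N$ there is a graph with $N$ marked points that has exactly $r_1+\dots+r_N$ strings, for all $C_j$ satisfying \eqref{e:sign}. In particular, if the $\beta_j$ are distinct, it has $N(N+1)/2$ strings.
\end{theorem}

\begin{proof}
Order the exponents so that $\beta_1\le\dots\le\beta_N$. Call an index $j$ \emph{initial} if $j=1$ or $\beta_{j-1}<\beta_j$. Choose $0<s_1<\dots<s_N$ with $s_j\ge\beta_j^2$, with equality exactly when $j$ is initial. Put $s_0=\beta_0=0$, and let $\varepsilon>0$ be small.

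Take vertices $x_1,\dots,x_N$ and $y_1,\dots,y_N$. Join each $y_p$ to each $x_j$ by an edge of length
\[
\ell_{pj}=1+\varepsilon^ps_j .
\]
Attach $N$ leads to each $x_j$. To each $y_p$, attach $N+1$ leads and one pendant edge of length $1$.

We first compute $\lambda_S$. Eliminating the free end of a pendant edge multiplies a minor by $1+o(1)$ as $w\downarrow0$, and changes the contribution of that edge to $M_{y_py_p}$ into $(1-w^2)/(1+w^2)$. After these eliminations, the nonzero entries of the symmetric matrix are
\[
M_{x_jx_j}=O(w^2),\qquad M_{y_py_p}\sim-2w^2,\qquad M_{y_px_j}\sim-2w^{\ell_{pj}} .
\]
Delete the $x_j$ with $j\in S$, and expand the determinant over permutations. A permutation that fixes $u$ of the remaining $x_j$ contributes $O(w^{2N+2u})$. A contributing permutation with $u=0$ is described by two injections $p,p'$ from the complement of $S$ to $\{1,\dots,N\}$ with the same range: it sends $y_{p'(j)}$ to $x_j$ and $x_j$ to $y_{p(j)}$. Its term vanishes to order
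\[
2N+\sum_{j\notin S}\big(\varepsilon^{p(j)}+\varepsilon^{p'(j)}\big)s_j ,
\]
which is less than $2N+2$ for small $\varepsilon$. The $s_j$ are distinct and positive, so by the rearrangement inequality exactly one injection minimizes $\sum_{j\notin S}\varepsilon^{p(j)}s_j$. Thus a single permutation gives the leading term, and
\[
\lambda_S=2N+2\min_p\sum_{j\notin S}\varepsilon^{p(j)}s_j .
\]
Inverting the injection, we obtain
\begin{equation}\label{e:assign}
F(\gamma)=\sum_{i=1}^N\beta_i+2N\gamma+\min_j\sum_{q=1}^N\big(2\gamma\varepsilon^qs_{j(q)}-\beta_{j(q)}\big).
\end{equation}
Here $j$ runs over the maps $\{1,\dots,N\}\to\{0,\dots,N\}$ that take each nonzero value at most once, and $S$ is the set of nonzero values not taken.

Fix $p\in\{1,\dots,N\}$ and an initial index $i\le p$. There are $r_p$ such indices. Put $\gamma=\varepsilon^{-p}/(4\beta_i)$, and let $\varepsilon\downarrow0$ in the last sum of \eqref{e:assign}. A term with $q<p$ tends to $+\infty$ unless $j(q)=0$. The term with $q=p$ is
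\[
\frac{s_{j(p)}}{2\beta_i}-\beta_{j(p)}\ge-\frac{\beta_i}2 ,
\]
with equality only if $j(p)=i$. The terms with $q>p$ have a sum that tends to
\[
-\sum_{q>p}\beta_{j(q)}\ge-\sum_{q>p}\beta_q .
\]
Because $i\le p$, both equalities can hold at once. So, for small $\varepsilon$, every minimizer at this $\gamma$ satisfies
\begin{equation}\label{e:values}
\sum_{k\notin S}\beta_k=\beta_i+\beta_{p+1}+\dots+\beta_N .
\end{equation}

For fixed $p$, the $r_p$ numbers \eqref{e:values} are distinct and lie in $(\sum_{q>p}\beta_q,\sum_{q\ge p}\beta_q]$. These intervals are disjoint for different $p$. For very large $\gamma$ the minimizer is $S=\{1,\dots,N\}$, which gives the further value $0$. Hence $F$ has at least $1+\sum_pr_p$ affine pieces, and Theorem~\ref{t:main} completes the proof.
\end{proof}

\subsection{Point interactions}
\begin{theorem}\label{t:space}
For every $N\ge2$ there are $N$ coplanar points in $\RR^3$ and exponents $\beta_j>1$ that produce more than $N^2/8$ strings, for all $C_j$ satisfying \eqref{e:sign}.
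\end{theorem}

\begin{proof}
Choose an integer $k\ge1$ with $|k-N/4|\le1/2$, and put $n=N-k\ge k$. For $1\le j\le n$ and $1\le p\le k$, take the points
\[
x_j=(-\eta j,0,0),\qquad y_p=\big(\varepsilon^p,\sqrt{1-\varepsilon^{2p}},0\big).
\]
We will choose $\varepsilon>0$ small, in particular so that the $y_p$ are within distance $1/2$ of each other, and then $\eta>0$ much smaller. Give $x_j$ the exponent $1+\eta j^2$ and $y_p$ the exponent $1$. Doubling all exponents makes them larger than $1$ and only rescales the corners of $F$, so it suffices to count corners for this choice.

The terms of $p_S$ correspond to the permutations $\pi$ of $S$ without fixed points. Set
\[
\Phi(S,\pi)=\beta(S)-\gamma\sum_{x\in S}|x-\pi(x)| .
\]
If $\Phi$ has a unique minimizing pair $(S,\pi)$, then its term in $p_S$ cannot cancel, and $S$ is the unique minimizer in \eqref{e:F}.

Fix $\gamma\ge2$. Suppose that $S$ contains $a$ of the $x_j$ and $b$ of the $y_p$, and that $\pi$ sends $u$ of the former to the latter. It then also sends $u$ of the latter to the former. At $\eta=0$,
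\begin{align*}
\Phi&\ge a+b-\gamma\big(2u+\tfrac12(b-u)\big)\\
&=-2(\gamma-1)b+(\tfrac32\gamma-1)(b-u)+(a-u).
\end{align*}
So the minimum at $\eta=0$ is $-2(\gamma-1)k$, and it is attained exactly when $a=b=u=k$. For these pairs, write $\pi(y_q)=x_{j(q)}$ and $\pi^{-1}(y_q)=x_{j'(q)}$. Since $|x_j-y_q|=1+\eta j\varepsilon^q+O(\eta^2)$, we have
\[
\Phi=-2(\gamma-1)k+\eta\big(\psi(j)+\psi(j')\big)+O(\eta^2),
\]
where
\[
\psi(j)=\sum_{q=1}^k\big(\tfrac12j(q)^2-\gamma\varepsilon^qj(q)\big).
\]
If $\psi$ has a unique minimizer among the injections $\{1,\dots,k\}\to\{1,\dots,n\}$, then $\Phi$ has a unique minimizer for small $\eta$.

Take $\gamma=i\varepsilon^{-p}$, where $1\le p\le k$ and $i$ is an integer with $k-p+1\le i\le n-p+1$. For small $\varepsilon$ we can minimize $\psi$ one power of $\varepsilon$ at a time. The negative powers force $j(q)=n+1-q$ for $q<p$. The coefficient of $\varepsilon^0$ is then, up to a constant,
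\[
\tfrac12(j(p)-i)^2+\tfrac12\sum_{q>p}j(q)^2 .
\]
This forces $j(p)=i$ and $\{j(q):q>p\}=\{1,\dots,k-p\}$. The positive powers determine the order of these last values. The minimizer is therefore unique, and its range is
\[
\{1,\dots,k-p\}\cup\{i\}\cup\{n-p+2,\dots,n\}.
\]

The sum of the elements of this set increases by one when $i$ does, and the last set for $p$ is the first set for $p+1$. We obtain $k(n-k)+1$ different sets, and a single $\eta$ works for all of them. In addition, $S=\varnothing$ is the unique minimizer for small $\gamma$. Different unique minimizers belong to different affine pieces of $F$. So the number of corners is at least
\[
k(n-k)+1=\tfrac18N^2-2\big(k-\tfrac14N\big)^2+1>\tfrac18N^2 .\qedhere
\]
\end{proof}

\subsection{Barriers and wells of the same order}
When \eqref{e:sign} fails, the coefficients \eqref{e:coef} may vanish, and the strings need not be the corners of $F$. We use the following theorem of Carstensen \cite{Ca}; see also \cite{MS}.

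\emph{There is $c>0$ with the following property. For arbitrarily large $n$ there is an acyclic directed graph on $\{1,\dots,n\}$, with affine edge weights $f_{ij}+\gamma g_{ij}$, such that the least weight of a path from $1$ to $n$ has at least $n^{c\log n}$ corners as a function of $\gamma\in\RR$.}

\begin{theorem}\label{t:mixed}
There is $c>0$ such that, for arbitrarily large $N$, some graph with $N$ deltas and coefficients $C_j=\pm1$ has at least $N^{c\log N}$ strings.
\end{theorem}

\begin{proof}
Start from Carstensen's example, with $m$ corners. After translating $\gamma$, we can choose a set $\Gamma\subset(0,\infty)$ of $m+1$ points, one inside each affine piece.

We make the usual reduction from paths to permutations. Put $f_{ij}=g_{ij}=0$ for $(i,j)=(n,1)$ and for $1<i=j<n$. For every other pair that is not an edge, put $g_{ij}=0$ and take $f_{ij}$ very large. A permutation avoiding the large entries consists of a path from $1$ to $n$, the arc $(n,1)$, and fixed points. Hence
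\[
\varphi(\gamma)=\min_\pi\sum_i\big(f_{i\pi(i)}+\gamma g_{i\pi(i)}\big)
\]
has $m+1$ different slopes at the points of $\Gamma$. After a small perturbation of the $f_{ij}$, these slopes are unchanged and the minimizing permutation is unique for $\gamma$ in a compact neighborhood $J\subset(0,\infty)$ of $\Gamma$.

We now build a metric graph depending on two large numbers $B$ and $L$. Its vertices are $u_i$, $v_j$, $x_{ij}$, $x'_{ij}$, $x''_{ij}$, for $1\le i,j\le n$. For each pair $(i,j)$ there are four edges,
\[
u_ix_{ij},\qquad v_jx_{ij},\qquad u_ix'_{ij},\qquad v_jx''_{ij},
\]
all of length $L+g_{ij}/2$. Every vertex has as many leads as finite edges. Place deltas with exponent $B-f_{ij}$ at $x_{ij}$, $x'_{ij}$ and $x''_{ij}$, with coefficients $1$, $-1$ and $-1$ respectively. Thus $N=3n^2$.

Fix $\Re z>0$, and let $|w|=h^\gamma$ with $\gamma\in J$. Below, $K$ denotes constants independent of $B$ and $L$. By \eqref{e:M}, all diagonal entries of $M$ are $O(h^{2\gamma L-K})$. Put $t_{ij}=h^{B-f_{ij}}/(iz)$. The diagonal entries of $M+T$ at the three deltas are then
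\[
\pm t_{ij}\big(1+O(h^{2\gamma L-B-K})\big).
\]
No two deltas are adjacent, so we may eliminate them one at a time. Let $\sigma=4izw^{2L}h^{-B}$ and $Y_{ij}=h^{f_{ij}}w^{g_{ij}}$, and let $e,e'$ be the coordinate vectors of $u_i,v_j$. To leading order, the three deltas with indices $(i,j)$ contribute
\[
-\sigma Y_{ij}\big((e+e')(e+e')^{\top}-ee^{\top}-e'e'^{\top}\big)
=-\sigma Y_{ij}\big(ee'^{\top}+e'e^{\top}\big)
\]
to the Schur complement. The full Schur complement is therefore
\[
-\sigma\left[\begin{pmatrix}0&Y\\Y^{\top}&0\end{pmatrix}+O\big(h^{B-K}+h^{2\gamma L-B-K}\big)\right].
\]

Uniqueness of the minimizing permutation gives $|\det Y|\sim h^{\varphi(\gamma)}$. Choose $B$, and then $L$, so large that the error changes the determinant of the bracket by $o(h^{2\varphi(\gamma)})$ for all $\gamma\in J$. Then
\begin{equation}\label{e:size}
|D|\sim|\sigma|^{2n}|\det Y|^2\prod_{i,j}|t_{ij}|^3\asymp h^{\nu_*+4nL\gamma+2\varphi(\gamma)},
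\end{equation}
where $\nu_*$ does not depend on $\gamma$.

Finally, write $D$ in the form \eqref{e:sum}, keeping only those coefficients that are not identically zero. They are polynomials in $1/z$ independent of $h$, so we can choose $I$ of positive length such that none of them vanishes in $\Omega$. Comparing \eqref{e:dom} with \eqref{e:size}, we find that
\[
\min_E(\nu+\gamma\lambda)=\nu_*+4nL\gamma+2\varphi(\gamma),\qquad\gamma\in J .
\]
The left side thus has at least $m$ positive corners. By Lemma~\ref{l:zeros}, there is a string at each of them. Since $m\ge n^{c\log n}$ and $N=3n^2$, the theorem follows after decreasing $c$.
\end{proof}

\section{Discussion of the results}

Under \eqref{e:sign}, the positions and densities of the strings do not depend on the coefficients $C_j$. The largest possible number of strings on a graph depends on the exponents only through their ranks. It ranges from $N$, when all exponents are equal, to $N(N+1)/2$, when they are all different.

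All of our examples on graphs have vertices with as many leads as finite edges. This is necessary. If there is no such vertex, then $M(0)$ is an invertible diagonal matrix, so $F\equiv0$ and there are no strings. These are the same vertices that cause the failure of the Weyl law in \cite{DP}.

Two quantitative questions remain open. In $\RR^3$, Theorems~\ref{t:main} and~\ref{t:space} give the order of the largest number of strings, but not the constant in front of $N^2$. On graphs without \eqref{e:sign}, we have the lower bound of Theorem~\ref{t:mixed}, but we do not know whether exponentially many strings can occur.

\end{document}
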